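\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof that posets are easily testable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fekete and Kun proved that every monotone class of posets can be tested with polynomially many samples. Their main theorem is a removal lemma: if a poset of height $h\geq 2$ and width $w$ has homomorphism density less than $(\eps/2)^{hw^2}$ in a poset $P$, then all $h$-element chains of $P$ can be destroyed by removing at most $\eps|P|^2$ edges. We give a short, self-contained proof by induction on the height. The inductive step discards the elements with fewer than $\eps|P|$ predecessors, and the only tool is Jensen's inequality.

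The proof also improves the bound: $\eps/2$ can be replaced by $\eps$ and, for $w\geq 2$, the exponent by $(h-1)w^2$. We show that this exponent is optimal. The same bound holds for comparability graphs.
\end{abstract}

\textbf{Keywords:} Property testing, polynomial removal lemma, poset

\section{Introduction}

A removal lemma draws a global conclusion from local information: a structure with few copies of a given pattern is close to a structure with none. The first example is the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS78}. Such statements are the basis of many results in property testing, the field initiated by Rubinfeld and Sudan \cite{RS96} and by Goldreich, Goldwasser and Ron \cite{GGR98}.

A graph or digraph on $n$ vertices is {\it $\eps$-far} from a property if it cannot be given the property by changing at most $\eps n^2$ edges. A property closed under deleting vertices and edges is {\it monotone}. Alon and Shapira \cite{AS05} showed that if a graph is $\eps$-far from a monotone property, then a random sample of bounded size witnesses the failure of the property with probability at least one half. The property is {\it easily testable} \cite{AF15} if the size of the sample can be polynomial in $\eps^{-1}$. This often fails for graphs: by a theorem of Alon \cite{A02}, $H$-freeness is easily testable only for bipartite $H$. Alon and Shapira \cite{AS03} settled the corresponding question for digraphs, where directed paths are among the easy cases. See Gishboliner and Shapira \cite{GS25} for a survey.

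Fekete and Kun \cite{FK} discovered that for posets all monotone classes are easily testable. The aim of this paper is to simplify the proof of their removal lemma.

All posets are finite, and their order $\prec$ is strict. An {\it edge} is a pair $x\prec y$; we say that it {\it ends} at $y$, and that $x$ is a {\it predecessor} of $y$. The {\it height} $h(P)$ and the {\it width} $w(P)$ are the largest sizes of a chain and of an antichain in $P$, and $C_h$ is the chain on $h$ elements. Subposets need not be induced, and $P$ is {\it $Q$-free} if it has no subposet isomorphic to $Q$. The intersection of two partial orders is a partial order, so $P$ is $\eps$-far from a monotone class exactly when no member of the class can be obtained by {\it removing} at most $\eps|P|^2$ edges. A {\it homomorphism} is a map preserving $\prec$, and $t(Q,P)$ is the proportion of homomorphisms among all maps $Q\to P$. For $h\geq 2$ put
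\[
m(h,w)=\begin{cases} h & \text{if } w=1,\\ (h-1)w^2 & \text{if } w\geq 2.\end{cases}
\]

\begin{theorem}[Polynomial removal lemma for posets]\label{thm:removal}
Let $Q$ be a poset of height $h\geq 2$ and width $w$, and let $\eps>0$. If a poset $P$ satisfies $t(Q,P)<\eps^{m(h,w)}$, then removing at most $\eps|P|^2$ edges from $P$ gives a subposet that is $C_h$-free, and hence $Q$-free.
\end{theorem}

Theorem~1.1 of \cite{FK} has the same conclusion under the hypothesis $t(Q,P)<(\eps/2)^{hw^2}$. It is contained in Theorem~\ref{thm:removal}, since $m(h,w)\leq hw^2$ and the conclusion is trivial for $\eps\geq 1$.

The proof in \cite{FK} has two stages. The first computes a rank function along a linear extension of $P$, removes edges according to the ranks, and counts chains; this proves the case $Q=C_h$. The second passes from chains to complete $h$-partite posets by blowing up the odd levels and then the even ones. We replace both stages by one induction, with no rank function and no separate treatment of chains. We pass to the set of elements with at least $\eps|P|$ predecessors and lower the height by one. If this set is small, we lose in density, but the set is then proportionally farther from being $C_{h-1}$-free, and the gain outweighs the loss.

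The two ingredients are known. Sorting the elements by a threshold on the number of predecessors is the idea behind the rank function of Fekete and Kun, and the elements we discard are those of rank one in their sense. Lemma~\ref{lem:kst} is the convexity argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}, on which \cite{FK} also relies. What is new is the induction that combines them. It can be seen as a robust form of the usual proof of Mirsky's theorem \cite{M71}, which strips off the minimal elements.

The applications in \cite{FK} follow with the improved exponent. A monotone class consists of the $\mathcal{P}$-free posets for some family $\mathcal{P}$. Let $h(\mathcal{P})$ be the least height in $\mathcal{P}$, and let $w(\mathcal{P})$ be the least width among the members of that height. If $h(\mathcal{P})=1$, the posets in the class have bounded size, so we exclude this case.

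\begin{corollary}[Easy testability]\label{cor:test}
Let $h=h(\mathcal{P})\geq 2$, $w=w(\mathcal{P})$ and $s=h^2w^2\lceil\eps^{-m(h,w)}\rceil$. If $P$ is $\eps$-far from being $\mathcal{P}$-free, then a uniformly random set of $\min\{s,|P|\}$ elements contains a copy of a member of $\mathcal{P}$ with probability more than one half.
\end{corollary}

\begin{theorem}[Indistinguishability]\label{thm:indist}
Let $h=h(\mathcal{P})\geq 2$ and $w=w(\mathcal{P})$. All $C_h$-free posets are $\mathcal{P}$-free. Conversely, a $\mathcal{P}$-free poset $P$ can be made $C_h$-free by removing at most $\left(h^2w^2/|P|\right)^{1/m(h,w)}|P|^2$ edges.
\end{theorem}

Fekete and Kun also give a test for $C_h$-free posets with $O(\eps^{-1}\log h)$ samples, which we do not revisit. They announce, without proof, that the exact degree in the removal lemma for chains is $h-1$. Our inductive step gives this in a few lines. Together with a construction, it shows that the best exponent in terms of the height and the width is $(h-1)w^2$ for all $w\geq 1$.

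Section~\ref{sec:removal} contains the whole proof of Theorem~\ref{thm:removal}. We deduce Corollary~\ref{cor:test} and Theorem~\ref{thm:indist} in Section~\ref{sec:testing}, determine the exact degree in Section~\ref{sec:degree}, and turn to comparability graphs in Section~\ref{sec:graphs}.

\section{Removing chains}\label{sec:removal}

For tuples $X,Y$ of elements of $P$, write $X\prec Y$ if every entry of $X$ precedes every entry of $Y$. Let $K_{h\times w}$ be the poset made of $h$ antichains of size $w$, each lying entirely below the next. Its homomorphisms to $P$ are the sequences $X_1\prec\dots\prec X_h$ with $X_i\in P^w$.

\begin{lemma}\label{lem:kst}
If the elements of a nonempty set $S\subseteq P$ have on average at least $\eps|P|$ predecessors in $P$, then at least $\eps^{w^2}|P|^w|S|^w$ pairs $(X,Y)\in P^w\times S^w$ satisfy $X\prec Y$.
\end{lemma}

\begin{proof}
Choose $X\in P^w$, $Y\in S^w$, $x\in P$ and $y\in S$ uniformly and independently. By Jensen's inequality,
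\[
\PP(X\prec Y)=\EE_Y\big[\PP_x(x\prec Y)^w\big]\geq \PP(x\prec Y)^w
=\Big(\EE_x\big[\PP_y(x\prec y)^w\big]\Big)^w\geq \PP(x\prec y)^{w^2}\geq\eps^{w^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Grouping the elements of $Q$ by the size of the longest chain ending at them embeds $Q$ in $K_{h\times w}$, so $t(Q,P)\geq t(K_{h\times w},P)$. Hence it is enough to show that
\begin{equation}\label{eq:main}
\text{if $P$ is $\eps$-far from being $C_h$-free, then } t(K_{h\times w},P)\geq\eps^{m(h,w)}.
\end{equation}
We use induction on $h$, for all $P$ and $\eps$ at once. If $h=2$, then $P$ has more than $\eps|P|^2$ edges. Thus $\eps<1$, and Lemma~\ref{lem:kst} with $S=P$ gives $t(K_{2\times w},P)\geq\eps^{w^2}\geq\eps^{m(2,w)}$.

Let $h\geq 3$ and $n=|P|$. Let $U$ be the subposet induced by the elements with at least $\eps n$ predecessors, and put $u=|U|/n$.

\begin{claim}\label{claim:far}
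The poset $U$ is nonempty and $(\eps/u)$-far from being $C_{h-1}$-free.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\blacksquare$}
Remove edges inside $U$ in any way that leaves a $C_{h-1}$-free poset on $U$, and also remove all edges of $P$ ending outside $U$. The result is a poset. Indeed, if $x\prec y$ and $y\prec z$ survive, then $y,z\in U$, and $x\prec z$ survives: by transitivity on $U$ if $x\in U$, and because no edge entering $U$ was removed if $x\notin U$. The result is $C_h$-free, since only the least element of a chain can lie outside $U$. So more than $\eps n^2$ edges were removed. At most $\eps n(n-|U|)$ of them end outside $U$. Hence more than $\eps n|U|$ lie inside $U$, so $U\neq\emptyset$, and $\eps n|U|=(\eps/u)|U|^2$.
\end{proof}

\begin{claim}\label{claim:count}
$t(K_{h\times w},P)\geq\eps^{w^2}\,u^{(h-1)w}\,t(K_{(h-1)\times w},U)$.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\blacksquare$}
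Fix $X_3\prec\dots\prec X_h$ in $U^w$, and let $S=\{y\in U: y\prec X_3\}$. There are exactly $|S|^w$ choices of $X_2\in U^w$ below $X_3$. By Lemma~\ref{lem:kst}, there are at least $\eps^{w^2}n^w|S|^w$ choices of $(X_1,X_2)\in P^w\times U^w$ with $X_1\prec X_2\prec X_3$. Summing over $X_3,\dots,X_h$, we find at least $\eps^{w^2}n^w$ times as many homomorphisms $K_{h\times w}\to P$ as homomorphisms $K_{(h-1)\times w}\to U$. Now divide by $n^{hw}$.
\end{proof}

Put $k=m(h-1,w)$. By definition, $k\geq(h-1)w$ and $k+w^2=m(h,w)$. As $u\leq 1$, the two claims and the induction hypothesis give
\[
t(K_{h\times w},P)\geq\eps^{w^2}\,u^{(h-1)w}\left(\frac{\eps}{u}\right)^{k}\geq\eps^{m(h,w)}.\qedhere
\]
\end{proof}

\section{Testing monotone classes of posets}\label{sec:testing}

Fix $Q\in\mathcal{P}$ of height $h=h(\mathcal{P})$ and width $w=w(\mathcal{P})$, and write $m=m(h,w)$. Since $|Q|\leq hw$, a uniformly random map $Q\to P$ fails to be injective with probability less than $h^2w^2/(2|P|)$.

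\begin{proof}[Proof of Theorem~\ref{thm:indist}]
Each member of $\mathcal{P}$ contains $C_h$, which gives the first assertion. If $P$ is $\mathcal{P}$-free, then no homomorphism $Q\to P$ is injective, so $t(Q,P)<h^2w^2/|P|$. Apply Theorem~\ref{thm:removal} with $\eps=(h^2w^2/|P|)^{1/m}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
We may assume $|P|>s$, as otherwise the sample is all of $P$. The poset $P$ is $\eps$-far from being $C_h$-free, so $t(Q,P)\geq\eps^m$ by Theorem~\ref{thm:removal}. A random map $Q\to P$ is therefore an injective homomorphism with probability at least $\eps^m-h^2w^2/(2s)\geq\eps^m/2$. Among $2\lceil\eps^{-m}\rceil$ independent random maps there is such a homomorphism with probability at least $1-1/e>1/2$. The images of these maps cover at most $s$ elements. Adding further elements at random until there are $s$ of them gives, by symmetry, a uniformly random set of size $s$.
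\end{proof}

\section{The exact degree}\label{sec:degree}

For $w=1$, the exponent in Theorem~\ref{thm:removal} can be lowered by one at the cost of a constant. This is the degree announced in \cite{FK}.

\begin{proposition}\label{prop:chains}
Let $h\geq 2$ and $\eps>0$. If $t(C_h,P)<(\eps/2)^{h-1}$, then $P$ can be made $C_h$-free by removing at most $\eps|P|^2$ edges.
\end{proposition}

\begin{proof}
Let $\Delta_h(P)$ be the least number of edges whose removal leaves a $C_h$-free poset, and let $c_h(P)=t(C_h,P)|P|^h$ be the number of $h$-element chains. We show that for every $d>0$,
\[
\Delta_h(P)\leq d|P|+d^{2-h}c_h(P).
\]
The choice $d=\eps|P|/2$ then proves the proposition. The inequality holds for $h=2$, since $\Delta_2(P)=c_2(P)$. For $h\geq 3$, let $U$ consist of the elements with at least $d$ predecessors. The construction in Claim~\ref{claim:far} gives $\Delta_h(P)\leq d|P\setminus U|+\Delta_{h-1}(U)$. Every chain in $U$ extends downwards in at least $d$ ways, so $c_h(P)\geq d\,c_{h-1}(U)$. The inequality follows by induction.
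\end{proof}

Thus the exponent $(h-1)w^2$ suffices for every $w$. The next proposition shows that no smaller exponent works for $Q=K_{h\times w}$, even if we only ask for a $Q$-free subposet. It stacks copies of a standard quasirandom bipartite graph. For chains, a different example is given in \cite[Proposition~2.2]{FK}.

\begin{proposition}\label{prop:sharp}
Let $h\geq 2$ and $w\geq 1$, let $q$ be a prime, and put $\eps=1/(h^2q)$. There are arbitrarily large posets $P$ with the following properties.
\begin{enumerate}
\item[\upshape(1)] $P$ is $\eps$-far from being $C_h$-free and $(\eps/2)$-far from being $K_{h\times w}$-free.
\item[\upshape(2)] $t(K_{h\times w},P)<(h^2\eps)^{(h-1)w^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell$ be large, and let $V=\mathbb{F}_q^\ell\setminus\{0\}$, $N=|V|$ and $D=q^{\ell-1}$. On $P=V\times\{1,\dots,h\}$, put $(x,i)\prec(y,j)$ if either $j\geq i+2$, or $j=i+1$ and $\langle x,y\rangle=1$. This is a partial order, and each element is comparable to exactly $D$ elements of each adjacent level.

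(1) There are $ND^{h-1}$ chains with $h$ elements, and an edge between adjacent levels lies in $D^{h-2}$ of them. By transitivity, a $C_h$-free subposet omits such an edge from each of these chains. It therefore omits at least $ND>N^2/q=\eps|P|^2$ edges. The second assertion follows for large $\ell$, because by Theorem~\ref{thm:indist} a $K_{h\times w}$-free subposet becomes $C_h$-free after $o(|P|^2)$ further removals.

(2) A homomorphism must send the $i$th antichain of $K_{h\times w}$ to level $i$. Hence $t(K_{h\times w},P)=h^{-hw}p$, where $p$ is the probability that independent uniform tuples $X_1,\dots,X_h\in V^w$ satisfy $\langle x,y\rangle=1$ for all $i<h$ and all entries $x$ of $X_i$ and $y$ of $X_{i+1}$. As $\ell\to\infty$, each $X_i$ is linearly independent with probability $1-o(1)$. Given a linearly independent $X_i$, the tuple $X_{i+1}$ satisfies its equations with probability $(q^{\ell-w}/N)^w=q^{-w^2}+o(1)$. So $p\leq q^{-(h-1)w^2}+o(1)$, and (2) holds for large $\ell$.
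\end{proof}

\section{Comparability graphs}\label{sec:graphs}

The {\it comparability graph} of a poset is obtained by forgetting the directions of its edges. For graphs $F$ and $G$, let $t(F,G)$ be the proportion of maps $V(F)\to V(G)$ that send edges to edges. The reduction in \cite[Section~4]{FK} carries the improved bound over to this setting.

\begin{theorem}[Polynomial removal lemma for comparability graphs]
Let $F$ be a graph with chromatic number $\chi\geq 2$ and independence number $\alpha$, and let $\eps>0$. If a comparability graph $G$ satisfies $t(F,G)<\eps^{m(\chi,\alpha)}$, then removing at most $\eps|V(G)|^2$ edges from $G$ gives a comparability graph that is $(\chi-1)$-colorable, and hence $F$-free.
\end{theorem}

\begin{proof}
Let $P$ be a poset with comparability graph $G$. A proper $\chi$-coloring embeds $F$ in the comparability graph of $K_{\chi\times\alpha}$, so $t(K_{\chi\times\alpha},P)\leq t(F,G)$. By Theorem~\ref{thm:removal}, removing at most $\eps|P|^2$ edges leaves a $C_\chi$-free poset. Coloring each of its elements by the size of the longest chain ending there is a proper coloring of its comparability graph with at most $\chi-1$ colors.
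\end{proof}

\begin{thebibliography}{99}

\bibitem{A02}
Alon, Noga (2002). Testing subgraphs in large graphs. Random Structures \& Algorithms, 21(3--4), 359--370.

\bibitem{AF15}
Alon, Noga and Fox, Jacob (2015). Easily testable graph properties. Combinatorics, Probability and Computing, 24(4), 646--657.

\bibitem{AS03}
Alon, Noga and Shapira, Asaf (2003). Testing subgraphs in directed graphs. Proceedings of the 35th ACM Symposium on Theory of Computing, 700--709.

\bibitem{AS05}
Alon, Noga and Shapira, Asaf (2005). Every monotone graph property is testable. Proceedings of the 37th ACM Symposium on Theory of Computing, 128--137.

\bibitem{FK}
Fekete, Panna T\'imea and Kun, G\'abor. Posets are easily testable. European Journal of Combinatorics; arXiv:2302.11390. Extended abstract: A polynomial removal lemma for posets, EUROCOMB'23, 695--701.

\bibitem{GS25}
Gishboliner, Lior and Shapira, Asaf (2025). Polynomial property testing. Computer Science Review, 58, 100806.

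\bibitem{GGR98}
Goldreich, Oded, Goldwasser, Shafi and Ron, Dana (1998). Property testing and its connection to learning and approximation. Journal of the ACM, 45(4), 653--750.

\bibitem{KST54}
K\H{o}v\'ari, Tam\'as, S\'os, Vera T. and Tur\'an, P\'al (1954). On a problem of K. Zarankiewicz. Colloquium Mathematicum, 3, 50--57.

\bibitem{M71}
Mirsky, Leon (1971). A dual of Dilworth's decomposition theorem. American Mathematical Monthly, 78(8), 876--877.

\bibitem{RS96}
Rubinfeld, Ronitt and Sudan, Madhu (1996). Robust characterizations of polynomials with applications to program testing. SIAM Journal on Computing, 25(2), 252--271.

\bibitem{RS78}
Ruzsa, Imre and Szemer\'edi, Endre (1978). Triple systems with no six points carrying three triangles. Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J. Bolyai, 18, 939--945.

\end{thebibliography}
\end{document}
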